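# Affine and cyclotomic Kauffman categorification via $\imath$-Kac–Moody 2-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give mutually inverse constructions between weighted actions of the affine Kauffman category and even nilpotent 2-representations of an $\imath$-Kac–Moody 2-category. The ground field is algebraically closed of characteristic different from 2, the spectrum is arbitrary, and the parameter $q\neq\pm1$ may be a root of unity. It follows that every admissible cyclotomic Birman–Murakami–Wenzl algebra has a graded realization in a cyclotomic quotient of the 2-category. The same proof covers the known degenerate case of the affine Brauer category.

## 1. Introduction

### 1.1. Main results

Cyclotomic Hecke algebras and their degenerate versions are both cyclotomic quiver Hecke algebras [BK, R]. In types $B,C,D$, the corresponding families are the cyclotomic Birman–Murakami–Wenzl (BMW) algebras and the cyclotomic Brauer algebras. Quiver Hecke algebras are then replaced by the $\imath$-Kac–Moody 2-categories of Brundan–Wang–Webster [BWW].

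The degenerate half of this picture is known. Gao–Rui–Song [GRS26] treated half-integral spectrum, Gao–Rui–Song–Wu [GRSW] integral spectrum, and Brundan–Savage–Webster [BSW26] arbitrary spectrum. The quantum half is anticipated in [SW, Introduction], and [GRS26, §8] predicts a cyclotomic isomorphism when $q$ is not a root of unity. We prove the quantum half for every $q\ne\pm1$.

Let $\Bbbk$ be algebraically closed with $\operatorname{char}\Bbbk\neq2$, and let $q\in\Bbbk^\times\setminus\{\pm1\}$. Let $\mathcal{AK}$ be the affine Kauffman category. Let $\mathfrak U^\imath$ be the 2-category of the quiver with vertex set $\Bbbk^\times$, arrows $i\to q^{-2}i$ and involution $i\mapsto i^{-1}$. An action of $\mathcal{AK}$ is *weighted* if it comes with a decomposition by $\imath$-weights that is compatible with the bubbles (Definition 3.1).

**Theorem A.** *Let $\mathcal M$ be an additive, idempotent complete $\Bbbk$-linear category with finite-dimensional morphism spaces.*

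1. *There are explicit, mutually inverse constructions between weighted $\mathcal{AK}$-actions on $\mathcal M$ and even nilpotent 2-representations of $\mathfrak U^\imath$ on $\mathcal M$. They preserve weights, and the functor $E_i$ is the generalized $i$-eigenspace of the Kauffman dot.*
2. *An $\mathcal{AK}$-action is canonically weighted if every cycle of the quiver that meets its spectrum is stable under the involution. This always holds if $q$ is not a root of unity. For an arbitrary action, a direct sum of copies of its central blocks, each occurring at least once, is weighted.*

**Theorem B.** *The locally unital algebra of any $\mathbf u$-admissible cyclotomic Kauffman category is isomorphic to that of a cyclotomic quotient of a principal 2-representation of $\mathfrak U^\imath$. Hence all $\mathbf u$-admissible cyclotomic BMW algebras, including the ordinary BMW algebras, inherit $\mathbb Z$-gradings.*

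**Corollary C.** *Suppose that $\operatorname{char}\Bbbk=0$ and that $q$ is not a root of unity. Let $v_1,\dots,v_a\in\frac12\mathbb Z$. Put $\rho=q^{2\sum v_r}$ for odd $a$ and $\rho=q^{2\sum v_r-1}$ for even $a$. On any number of strands, the admissible cyclotomic Brauer algebra with parameters $v_r$ is isomorphic to the admissible cyclotomic BMW algebra with parameters $q^{2v_r}$ and $\rho$. In particular,*
$$\mathrm{BMW}_n(q,\rho=q^{N-1})\cong \mathrm{Br}_n(N)\qquad(N\in\mathbb Z).$$

### 1.2. Comparison with the Brauer case

We prove Theorems A and B simultaneously for $\mathcal{AK}$ and for the affine Brauer category $\mathcal{AB}$. The statements for $\mathcal{AB}$ are due to [GRS26, GRSW, BSW26], up to normalization of parameters. To our knowledge the statements for $\mathcal{AK}$ are new.

They also involve Satake diagrams that the Brauer case does not reach, since its cycles have odd prime length. If $q^2$ has even order, then $q^{2\mathbb Z}$ is a cycle with two fixed vertices, and $q^{1+2\mathbb Z}$ is a stable cycle with none. If $q^2=-1$, the edges are double.

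Theorem A applies to locally finite Abelian categories, and to the finitely generated objects of the locally Schurian categories of [GRSW]. We do not treat characteristic 2 or canonical bases.

### 1.3. The two constructions

After the Kauffman crossing is symmetrized, the relations with at most one crossing have the same form on both sides. A single formula, (4.4), therefore works in both directions and for all colors.

The pitchfork, quadratic and braid relations are then obtained from a support argument. The defect of such a relation lets dots slide along a certain matching, but its leading term for that matching is zero. The basis theorems force the defect to vanish (Proposition 5.3). This replaces the coefficient calculations of [GRSW, §§5–7 and appendices].

### 1.4. Related work

Rescaling intertwiners by power series is the method of [BK, R]. Factoring bubble series, correcting cups and caps by the factors, and deducing cyclotomic isomorphisms from universal properties are methods of [BSW20], used for Brauer categories in [GRS26, GRSW]. Completions play a central role in [BSW26]. Our external inputs are the bubble identities recalled in §3.1 and the basis theorems recalled in §3.4 and §6.1.

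### 1.5. Organization of the paper

Sections 2 and 3 put the two sides into a common form. Section 4 constructs the generators, Section 5 proves the remaining relations, and Section 6 treats cyclotomic quotients.

## 2. The $\imath$-Kac–Moody 2-category

### 2.1. Root data

We use the following data in the two cases.

| | Kauffman case | Brauer case |
|---|---|---|
| $I$; $z$ | $\Bbbk^\times$; $q-q^{-1}$ | $\Bbbk$; $0$ |
| $\bar u$; $\sigma u$ | $u^{-1}$; $q^{-2}u$ | $-u$; $u-1$ |
| coordinate $y$ at $i\in I$ | $\frac{u-i}{u+i}$ | $u-i$ |
| $K^{\mathsf a}(u,v)$ | $\frac z2\,\frac{u+v}{u-v}$ | $\frac1{u-v}$ |
| $R^{\mathsf a}(u,v)$ | $\frac{(u-q^2v)(u-q^{-2}v)}{(u-v)^2}$ | $1-\frac1{(u-v)^2}$ |
| $\Omega_0^{\mathsf a}(u)$ | $\frac{q^{-1}u^2-q}{u^2-1}$ | $1-\frac1{2u}$ |
| $\beta_i(u)$ | $\frac{iu-1}{u-i}$ | $\frac{u+i}{u-i}$ |

The quiver has vertex set $I$ and arrows $i\to\sigma i$. Let $n_{ij}$ be the number of arrows $i\to j$, so that $n_{ij}=n_{\bar j\,\bar i}$. Put $a_{ij}=2\delta_{ij}-n_{ij}-n_{ji}$. Put $\varsigma_i=-1$ if $i=\bar i$, and $\varsigma_i=n_{i\bar i}$ otherwise.

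Let $X$ be the free abelian group on symbols $\Lambda_i$ ($i\in I$) and $d_C$, where $C$ runs over the cycles of the quiver. Let $h_i$ take the coefficient of $\Lambda_i$. Set $\alpha_j=\sum_i a_{ij}\Lambda_i$, adding $2d_C$ if $j$ lies on the cycle $C$. The $\alpha_j$ are linearly independent.

Define $\tau\Lambda_i=\Lambda_{\bar i}$, $\tau d_C=d_{\bar C}$ and $X^\imath=X/(1+\tau)X$. Then $\alpha_{\bar j}=-\alpha_j$ in $X^\imath$. Elements of $(1+\tau)X$ are $\tau$-invariant, so
$$\textstyle\sum_j k_j\alpha_j=0\text{ in }X^\imath\quad\Longrightarrow\quad k_j=k_{\bar j}\text{ for all }j.\tag{2.1}$$
For $\lambda\in X^\imath$ with lift $\hat\lambda$, put $\lambda_i=h_i(\hat\lambda)-h_{\bar i}(\hat\lambda)$ and $|\lambda|=\sum_i h_i(\hat\lambda)\bmod2$. Call $\lambda$ *even* if $|\lambda|=0$.

Following [BWW], choose characters $c_i:X\to\Bbbk^\times$ for $i\ne\bar i$ with $c_i(\alpha_j)=(-1)^{n_{ji}}$ and $c_{\bar i}(\tau\mu)=(-1)^{h_i(\mu)}c_i(\mu)$. They exist because $\Bbbk^\times$ is divisible. Set
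$$\zeta_i(\lambda)=\begin{cases}\pm2^{\varsigma_i}c_i(\hat\lambda-\tau\hat\lambda),&i\ne\bar i,\\ -\frac12(-1)^{h_i(\hat\lambda)},&i=\bar i,\end{cases}$$
with opposite signs for $i$ and $\bar i$.

### 2.2. Functions of dots

A variable $u=(i,y)$ ranges over a disjoint union of formal discs, one for each *color* $i\in I$. The coordinates in the table identify disc $i$ with the formal neighborhood of $i$ in the line. In these coordinates $\bar u=(\bar i,-y)$ and $\sigma u=(\sigma i,y)$. We write $j$ for the point $(j,0)$.

Let $Z$ be a finite-dimensional commutative algebra. A *regular function* of $n$ variables is an element of $\prod_{I^n}Z[[y_1,\dots,y_n]]$. A *meromorphic function* of one variable is an element of $\prod_I Z((y))$. Rational functions are expanded on each disc.

For $u=(i,y)$ and $v=(j,y')$, put
$$K^\imath(u,v)=\frac{\delta_{ij}}{y-y'},\qquad R^\imath(u,v)=\begin{cases}-(y-y')^{-2},&i=j,\\(-1)^{\delta_{i\bar j}}(y-y')^{n_{ij}}(y'-y)^{n_{ji}},&i\ne j.\end{cases}$$
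We refer to the superscripts as *type* $\mathsf a$ and *type* $\imath$, and omit them from statements valid for both. We have
$$K(v,u)=-K(u,v),\quad K(\bar v,\bar u)=K(u,v),\quad R(v,u)=R(u,v)=R(\bar u,\bar v).\tag{2.2}$$
On the discs $(i,j)$, the function $R$ is a unit times $(y-y')^{-a_{ij}}$. The function $K$ is regular if $i\ne j$, and is a unit times $(y-y')^{-1}$ if $i=j$. The sum $R+K^2$ is regular, and equals $1+z^2/4$ in type $\mathsf a$. For regular $f$, the function
$$\partial f(u,v)=K(u,v)\bigl(f(u)-f(v)\bigr)$$
is regular and symmetric. Finally, put
$$\Omega^{\mathsf a}_\lambda=\Omega_0^{\mathsf a}\prod_i\beta_i^{h_i(\hat\lambda)},\qquad \Omega^\imath_\lambda(i,y)=\zeta_i(\lambda)\,y^{\varsigma_i-\lambda_i}.$$
The first is independent of the lift because $\beta_i\beta_{\bar i}=1$.

**Lemma 2.1.** *In both types:*

1. *$\Omega_\lambda$ has order $\varsigma_i-\lambda_i$ at $i$, and $\Omega_\lambda(u)\Omega_\lambda(\bar u)=R(u,\bar u)$.*
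2. *$\Omega_{\lambda-\alpha_j}(u)=\Omega_\lambda(u)R(\bar u,j)/R(u,j)$.*
3. *If $\lambda$ is even and $i=\bar i$, then $\Omega_\lambda(u)/K(u,\bar u)$ has value $-(-1)^{h_i(\hat\lambda)}$ at $i$.*

*Proof.* In type $\imath$, substitute $\zeta_i(\lambda-\alpha_j)=(-1)^{n_{ji}+n_{\bar ij}}\zeta_i(\lambda)$ and, for $i\ne\bar i$, $\zeta_i(\lambda)\zeta_{\bar i}(\lambda)=-(-1)^{\lambda_i}2^{\varsigma_i+\varsigma_{\bar i}}$.

In type $\mathsf a$, (1) and (3) are immediate for $\lambda=0$. We have $\beta_i(u)\beta_i(\bar u)=1$ and $\beta_{\sigma j}\beta_{\sigma^{-1}j}\beta_j^{-2}=R(\bar u,j)/R(u,j)$, which gives (1) and (2). In the Kauffman case, $\prod_i\beta_i^{h_i(\hat\lambda)}$ has value $(-1)^{|\lambda|+h_1(\hat\lambda)}$ at $1$ and $(-1)^{h_{-1}(\hat\lambda)}$ at $-1$. In the Brauer case it has value $(-1)^{|\lambda|+h_0(\hat\lambda)}$ at $0$. This gives (3). ∎

### 2.3. Nilpotent 2-representations

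The 2-category $\mathfrak U^\imath$ has objects $X^\imath$ and generating 1-morphisms $E_i:\lambda\to\lambda-\alpha_i$. Its 2-morphisms are generated by dots $y$ on $E_i$, caps $E_{\bar i}E_i\to\mathbb 1$, cups $\mathbb 1\to E_{\bar i}E_i$, crossings $E_iE_j\to E_jE_i$, and fake bubbles. The fake bubbles in a region $\lambda$ are the coefficients of polynomials $F_i(y)$ of degree at most $\varsigma_i-\lambda_i$. We regard $F=(F_i)$ as a regular function.

All categories $\mathcal M$ below are as in Theorem A. A 2-representation on $\mathcal M=\bigoplus_\lambda\mathcal M_\lambda$ is *even* if only even weights occur. It is *nilpotent* if, for each $V$, almost all $E_iV$ vanish and the dots on the others are nilpotent. We then put $E=\bigoplus E_i$, write $\cap,\cup,S$ for the sums of all caps, cups and crossings, and put $e=\cup\circ\cap$.

Strands of $E^nV$ are numbered from the left, with variables $x_1,\dots,x_n$, and regular functions of these variables act on $E^nV$. The symbols $S_p,\cap_p,\cup_p,e_p$ refer to strands $p,p+1$. For a morphism $D:E^mV\to E^nV$, the variables at the bottom are $b_1,\dots,b_m$ and those at the top are $t_1,\dots,t_n$. We write $\phi\cdot D$ for $D$ decorated by a function $\phi$ of these variables. Put $\langle f(t)\rangle=\cap f(x_2)\cup\in\operatorname{End}(V)$, and define the *bubble series*
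$$\Omega_V(u)=\langle K(u,t)\rangle-K(u,\bar u)+F_V(u).\tag{2.3}$$
It is meromorphic in $u$, since the coordinate of $t$ acts nilpotently.

The defining relations are those of [BWW, Definition 3.4], with bubbles normalized as in [GRSW, Definition 2.4]. They say that $\Omega_V$ has highest term $\Omega^\imath_\lambda$ on each disc for $V\in\mathcal M_\lambda$, and that the following hold for all regular $f$.

- **(R1)** $\cap_1\cup_2=1=\cap_2\cup_1$, $\ \cap f(x_1)=\cap f(\bar x_2)$, and $f(x_1)\cup=f(\bar x_2)\cup$.
- **(R2)** $(f(p)-f(p'))\cdot S=\partial f(p,p')\cdot(1-e)$ for $(p,p')=(b_1,t_2)$ and $(t_1,b_2)$.
- **(R3)** $\cap S=\cap F(x_1)$.
- **(R4)** $\cap_1S_2=\cap_2S_1$.
- **(R5)** $\Omega_V(u)\Omega_V(\bar u)=R(u,\bar u)$ and $\Omega_{EV}(u)=\Omega_V(u)R(\bar u,x_1)/R(u,x_1)$.
- **(R6$^\imath$)** $S^2=(R+K^2)(x_1,x_2)+\partial F(t_1,b_1)\cdot e$.
- **(R7$^\imath$)** $S_1S_2S_1-S_2S_1S_2=\Xi$.

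Here $\Xi$ is the combination of crossingless diagrams, with dots and fake bubbles, displayed in the cited definitions. Its coefficients will not be needed. In the 2-category itself the relations are read one coloring at a time, with $f=y$ and with series expanded at $y=\infty$. General $f$ follows by taking divided differences.

By adjunction, (R1), (R3) and (R4) imply the mirror relations
$$S_1\cup_2=S_2\cup_1,\qquad S\cup=F(x_1)\cup.\tag{2.4}$$

## 3. Affine Kauffman actions and spectral data

### 3.1. The affine Kauffman category

We use the category of [GRS22] with the tensor product reversed. It is the $\Bbbk[\rho^{\pm1}]$-linear strict monoidal category generated by an object $E$, morphisms $\cap,\cup$, and invertible morphisms $T$ on $E^2$ and $x$ on $E$. The relations are the zigzag and braid relations, together with
$$T-T^{-1}=z(1-e),\qquad \cap T=\rho^{-1}\cap,\qquad z(\cap\cup-1)=\rho-\rho^{-1},$$
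$$\cap_1T_2=\cap_2T_1^{-1},\qquad Tx_2T=x_1,\qquad \cap x_1x_2=\cap,\qquad x_1x_2\cup=\cup.$$
In an action, $\rho$ is an automorphism of the identity functor with $\rho_{EV}=E(\rho_V)$. It may be a scalar, but need not be.

The generalized eigenspaces of $x$ give $E=\bigoplus E_i$, so regular functions again act on $E^nV$. Put
$$S=\tfrac12(T+T^{-1}),\qquad F=\tfrac12(\rho+\rho^{-1}),\qquad T^\pm=S\pm\tfrac z2(1-e).$$
For $f(u)=u$, relation (R2) in type $\mathsf a$ says that
$$T^-x_1=x_2T^+,\qquad x_1T^-=T^+x_2.\tag{3.1}$$
Given (R1), relation (R4) is equivalent to $\cap_1T_2^\pm=\cap_2T_1^\mp$. Hence an action is the same as data satisfying (R1)–(R4) in type $\mathsf a$, the relation $z(\cap\cup-1)=\rho-\rho^{-1}$, and

- **(R6$^{\mathsf a}$)** $T^+T^-=1$,
- **(R7$^{\mathsf a}$)** $T_1^+T_2^+T_1^+=T_2^+T_1^+T_2^+$.

Note that $T^+$ and $T^-$ commute, by (R3) and (2.4). With $z=0$, $\rho=1$ and the Brauer data, this is the presentation of $\mathcal{AB}$ in [GRSW, Definition 3.1].

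Formula (2.3) now defines a rational function $\Omega_V$ with all its poles in $I$, and $\Omega_V(\infty)=\rho$. It satisfies (R5). These are the known inversion and slide identities for bubbles; see [SW] and [DRV, §3] for both cases, and [GRSW, Lemma 3.4] for $\mathcal{AB}$.

In either type, let $Z_V$ be the central subalgebra of $\operatorname{End}(V)$ generated by the coefficients of $\Omega_V$. It contains all bubbles.

### 3.2. Weights

**Definition 3.1.** An action is *weighted* if it is given a decomposition $\mathcal M=\bigoplus_{\lambda\text{ even}}\mathcal M_\lambda$ such that $E_j\mathcal M_\lambda\subseteq\mathcal M_{\lambda-\alpha_j}$ and $\Omega_V-\Omega^{\mathsf a}_\lambda$ is nilpotent for $V\in\mathcal M_\lambda$.

*Proof of Theorem A(2).* The subgroup $X_0\subseteq X^\imath$ generated by the $\Lambda_i$ is a direct summand, with complement generated by the $d_C$. Suppose that $Z_V$ is local, and let $\omega\in\Bbbk(u)$ be the reduction of $\Omega_V$. By (R5), $\omega(u)\omega(\bar u)=R(u,\bar u)$. This has three consequences:

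- $\omega$ has no zeros or poles outside $I$;
- its orders at $i$ and $\bar i$ add up to $\varsigma_i+\varsigma_{\bar i}$;
- $\omega(u)/K(u,\bar u)$ has value $\pm1$ at each fixed vertex.

So there is a unique $\lambda\in X_0$ such that these orders are $\varsigma_i-\lambda_i$ and these values are $-(-1)^{h_i(\hat\lambda)}$. Then $\omega=c\,\Omega_\lambda^{\mathsf a}$ for a scalar $c$.

Now use the values found in the proof of Lemma 2.1. Comparison at $-1$ (at $\infty$ in the Brauer case) gives $c=1$. Comparison at $1$ (at $0$ in the Brauer case) then shows that $\lambda$ is even.

The idempotents of the algebras $Z_V$ therefore split $\mathcal M$ into *central blocks*, indexed by the even elements of $X_0$. By (R5) and Lemma 2.1(2), $E_j$ shifts the index by the $X_0$-component of $-\alpha_j$. This component is $-\alpha_j$ unless $j$ lies on a cycle $C\neq\bar C$, because $2d_C=0$ in $X^\imath$ when $C=\bar C$. In general, take $\mathcal M_\lambda$ to be a copy of the block indexed by the $X_0$-component of $\lambda$. ∎

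From now on, a *structure of type $\mathsf a$* is a weighted action, and a *structure of type $\imath$* is an even nilpotent 2-representation. An *equivariant functor* is a linear functor that preserves weights and commutes with $E$ and all generators.

### 3.3. Normal bubble series

Let $Z$ be a finite-dimensional commutative local algebra with maximal ideal $\mathfrak m$. A function $\Omega_\lambda N$ is *normal of weight $\lambda$* if $N(u)N(\bar u)=1$ and the following holds.

- In type $\mathsf a$: $N\in1+\mathfrak m\otimes\Bbbk(u)$, and all poles of $N$ in $\mathbb P^1$ lie in $I$.
- In type $\imath$: $N=(N_i)$ with $N_i\in1+y^{-1}\mathfrak m[y^{-1}]$, and almost all $N_i$ are $1$.

**Lemma 3.2.**

1. *If $0\ne V\in\mathcal M_\lambda$ in a structure of either type, then $Z_V$ is local and $\Omega_V$ is normal of weight $\lambda$.*
2. *For each normal $\Omega$ there is a unique normal $\Omega'$, of the other type and the same weight, such that $\Omega'/\Omega$ is a regular unit.*

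*Proof.* (1) In type $\mathsf a$ this follows from Definition 3.1 and (R5). In type $\imath$, each $N_i$ is a polynomial in $y^{-1}$ with constant term $1$, and $N_i=1$ if $E_iV=0$ and $\varsigma_i=\lambda_i=0$. By (R5) it is invertible in $Z_V[y^{-1}]$, so its other coefficients are nilpotent.

(2) The ratio $\Omega_\lambda^\imath/\Omega_\lambda^{\mathsf a}$ is a regular unit by Lemma 2.1(1). By induction on the nilpotence degree of $\mathfrak m$, each element of $1+\mathfrak m((y))$ factors uniquely in $(1+y^{-1}\mathfrak m[y^{-1}])(1+\mathfrak m[[y]])$. This attaches a family $(N_i)$ to each $N$ of type $\mathsf a$, and uniqueness gives $N_i(y)N_{\bar i}(-y)=1$.

Conversely, $y^{-1}$ on disc $i$ is a rational function whose only pole is $i$. So the product of the $N_i$, viewed as rational functions, is a preimage of $(N_i)$. Two preimages differ by a rational function without poles, hence by a constant $c\in1+\mathfrak m$ with $c^2=1$. Thus $c=1$. ∎

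### 3.4. Basis theorems

Fix a type, and in type $\imath$ fix the weight of the rightmost region. Let $\mathbb B$ be the commutative algebra of bubbles in that region. We use the following result. It is [RS, Theorem B] for $\mathcal{AB}$, the affine basis theorem of [GRS22] for $\mathcal{AK}$, and [BWW, Theorem 5.10] for $\mathfrak U^\imath$. In the last case one passes to infinite $I$ by a direct limit over finite sets of colors.

**Basis theorem.** *Choose one reduced diagram for each perfect matching of the boundary points, compatible with the boundary colors in type $\imath$. Place an arbitrary power of the dot at one end of each arc, allowing negative powers for $\mathcal{AK}$. These diagrams form a $\mathbb B$-basis of the morphism space. In type $\imath$, the commutative algebra $\mathbb B$ is generated by the coefficients of $\Omega$, subject only to the highest-term condition and the first identity in (R5).*

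The straightening that proves spanning never increases the number of crossings. So the basis elements with at most $r$ crossings span all diagrams with at most $r$ crossings.

## 4. Constructing the generators

Start with a structure of either type, called the *source*. Primes refer to the other type.

### 4.1. The normalizing functions

By §2.2, $R'/R$ is a regular unit, and it agrees with $(K'/K)^2$ on the diagonal. The value of $K^\imath/K^{\mathsf a}$ at $(i,i)$ is $2/z$ in the Kauffman case and $1$ in the Brauer case, independently of $i$. A square root of a unit is determined on each pair of discs by its constant term. We can therefore choose a regular $g$ over $\Bbbk$ with
$$g^2=R'/R,\qquad g(u,v)=g(v,u)=g(\bar u,\bar v),\qquad g(u,u)=(K'/K)(u,u).\tag{4.1}$$
Put $w(u,v)=g(\bar u,v)/g(u,v)$. Then
$$w(\bar u,v)=w(u,\bar v)=w(u,v)^{-1}.\tag{4.2}$$
For $V\in\mathcal M_\lambda$, let $\Omega'_V$ correspond to $\Omega_V$ under Lemma 3.2.

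**Lemma 4.1.** *The functions $\Omega'_V$ satisfy (R5) with $R'$ in place of $R$. There are regular units $W_V$ over $Z_V$, natural in $V$ and preserved by equivariant functors, such that*
$$\Omega'_V(u)=g(u,\bar u)W_V(u)^2\,\Omega_V(u),\quad W_V(u)W_V(\bar u)=1,\quad W_{EV}(u)=W_V(u)\,w(u,x_1).\tag{4.3}$$

*Proof.* The first identity in (R5) follows from normality and Lemma 2.1(1). For the second, work over the local algebra generated by $E_j(Z_V)$ and the dot on $E_jV$. By Lemma 2.1(2), the function $\Omega'_V(u)R'(\bar u,x_1)/R'(u,x_1)$ is normal of weight $\lambda-\alpha_j$. It differs from $\Omega_{E_jV}$ by a regular unit, so it equals $\Omega'_{E_jV}$.

Put $G_V=\Omega'_V/(g(u,\bar u)\Omega_V)$. Then $G_V(u)G_V(\bar u)=1$ and $G_{EV}(u)=G_V(u)w(u,x_1)^2$. The reduction $G_\lambda$ of $G_V$ depends only on $\lambda$. It has value $1$ at each fixed vertex, by Lemma 2.1(3) and (4.1). Hence it has a square root $W_\lambda$ with $W_\lambda(u)W_\lambda(\bar u)=1$.

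Choose such a root, once and for all, for one $\lambda$ in each even coset of the root lattice. Extend the choice by $W_{\lambda-\alpha_j}(u)=W_\lambda(u)w(u,j)$. This is consistent by (2.1), because $w(u,j)w(u,\bar j)=1$, and $w(u,j)=1$ when $j=\bar j$.

Let $W_V$ be the unique square root of $G_V$ that reduces to $W_\lambda$. Uniqueness gives (4.3), and also compatibility with homomorphisms of coefficient algebras. The latter gives compatibility with equivariant functors. Applied to the two restrictions from the central algebra $Z_{V_1\oplus V_2}$, it gives naturality. ∎

For the opposite direction we use $g^{-1}$ and $W_\lambda^{-1}$.

### 4.2. The new cups, caps and crossings

Write $W=W_V$ and $W^*(u)=W(u)w(u,u)$. Put
$$\xi=K'-Kg,\qquad \eta(b,t)=K'(b,t)W^*(t)W(\bar b)-K(b,t)g(b,\bar b).$$
The function $\xi$ is regular by (4.1), and it is antisymmetric. The function $\eta$ is regular too: its poles along $t=b$ cancel, because $g(b,b)W^*(b)W(\bar b)=g(b,\bar b)$.

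**Definition 4.2.** Keep the weights, the functors $E_i$ and the action of regular functions. Set
$$\cap'=\cap\,W(x_2),\qquad \cup'=W^*(x_2)\cup,\qquad S'=S\,g(x_1,x_2)+\xi(x_1,x_2)-\eta(b_1,t_2)\cdot e.\tag{4.4}$$
Define $e'$ and $\langle\ \rangle'$ using $\cap'$ and $\cup'$, and set
$$F'(u)=\Omega'(u)+K'(u,\bar u)-\langle K'(u,t)\rangle'.\tag{4.5}$$

**Lemma 4.3.** *The function $F'$ is regular, and the primed data satisfy (R1)–(R3).*

*Proof.* By (4.3), the two primed zigzags are the straight strand multiplied by
$$W(\bar x)w(\bar x,x)\,W(x)w(x,x)\qquad\text{and}\qquad W(x)\,W(\bar x)w(\bar x,x)w(\bar x,\bar x).$$
Both products are $1$ by (4.2). The rest of (R1) is inherited from the source.

For (R2), multiply $S'$ by $f(b_1)-f(t_2)$ and apply (R2) in the source. The coefficient of the identity is $(f(x_1)-f(x_2))(Kg+\xi)=\partial'f(x_1,x_2)$. With $b=b_1$ and $t=t_2$, the coefficient of $e$ is
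$$-(f(b)-f(t))\bigl(K(b,t)g(b,\bar b)+\eta(b,t)\bigr)=-\partial'f(b,t)\,W^*(t)W(\bar b).$$
This is as required, since $e'=W^*(t)W(\bar b)\cdot e$. The second half of (R2) is the same calculation, using $K(\bar t,\bar b)=K(b,t)$ and its analogue for $K'$.

For (R3), compose the source relation (R2) with a cap. With $x=x_1$, this gives
$$\begin{aligned}\cap f(x_2)S&=\cap\,\bigl[f(x)F(x)-\partial f(x,\bar x)+\langle\partial f(x,t)\rangle\bigr]\\&=\cap\,\bigl[f(x)\Omega(x)+f(\bar x)K(x,\bar x)-\langle f(t)K(x,t)\rangle\bigr].\end{aligned}\tag{4.6}$$
The second bracket writes the same regular function as a sum of meromorphic ones. Taking $f=W$, we obtain $\cap'S'=\cap\,\Phi(x_1)$ for the regular function
$$\begin{aligned}\Phi(x)&=g(x,\bar x)\bigl[W(x)\Omega(x)+W(\bar x)K(x,\bar x)-\langle W(t)K(x,t)\rangle\bigr]+W(\bar x)\xi(x,\bar x)-\langle W(t)\eta(x,t)\rangle\\&=g(x,\bar x)W(x)\Omega(x)+W(\bar x)\bigl[K'(x,\bar x)-\langle K'(x,t)\rangle'\bigr].\end{aligned}$$
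By (4.3) and (4.5), $\Phi(x)=W(\bar x)F'(x)$. So $F'$ is regular and $\cap'S'=\cap'F'(x_1)$. ∎

**Lemma 4.4.** *The primed bubbles have the form required by the target type.*

*Proof.* By (4.5), the primed bubble series (2.3) is $\Omega'$.

In target type $\imath$, the last two terms of (4.5) involve only negative powers of $y$. So $F'$ is the polynomial part of the normal function $\Omega'$. It has the required degree on each disc, and $\Omega'$ has highest term $\Omega_\lambda^\imath$.

In target type $\mathsf a$, the function $F'$ is rational and has no poles in $\mathbb P^1$, so it is constant. In the Brauer case its value at $\infty$ is $1$. In the Kauffman case define $\rho_V=\Omega'_V(\infty)$. By (R5), $\Omega'_V(0)=\rho_V^{-1}$ and $\rho_{EV}=E(\rho_V)$. Evaluating (4.5) at $\infty$ and at $0$ gives
$$F'=\rho+\tfrac z2(1-\cap'\cup')=\rho^{-1}-\tfrac z2(1-\cap'\cup').$$
Hence $F'=\frac12(\rho+\rho^{-1})$ and $z(\cap'\cup'-1)=\rho-\rho^{-1}$. ∎

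The morphisms $\phi\cdot e$ form an ideal $\mathcal J$ in the algebra generated by $S$, $e$ and the regular functions on $E^2V$. This follows from (4.6) and its mirror image. Write $\phi^s$ for $\phi$ with its two variables exchanged. The source relations give
$$S\phi\equiv\phi^sS+K(\phi-\phi^s),\qquad S^2\equiv R+K^2\pmod{\mathcal J}.\tag{4.7}$$
Since $g$ is symmetric and $\xi$ is antisymmetric,
$$S'^{\,2}\equiv g^2(R+K^2)+2gK\xi+\xi^2=R'+K'^{\,2}\pmod{\mathcal J}.\tag{4.8}$$

## 5. The remaining relations

### 5.1. Cyclotomic approximations

Fix a type, an even weight $\lambda$, and a homomorphism from $\mathbb B$ to a finite-dimensional commutative local algebra $Z$ under which $\Omega$ reduces to $\Omega_\lambda$. Let $\mathcal F$ be the category of diagrams, with rightmost region $\lambda$ in type $\imath$, after base change along $\mathbb B\to Z$. Write $\mathcal F(m,n)$ for its morphisms from $m$ to $n$ strands, summed over boundary colors in type $\imath$.

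A *divisor function* is a polynomial $\prod_{i\in I}(u-i)^{k_i}$ in type $\mathsf a$, and the function equal to $y^{k_i}$ on disc $i$ in type $\imath$. In both cases almost all $k_i$ are zero. For such an $f$, let $\mathcal I_f$ be the ideal of $\mathcal F$ generated by $f$ on the rightmost strand. Let $\mathcal F_f$ be the additive idempotent completion of $\mathcal F/\mathcal I_f$, and let $\mathbb 1$ be its empty word.

The next lemma is analogous to [GRSW, Lemma 9.6].

**Lemma 5.1.** *The category $\mathcal F_f$ is a structure of the given type, with $\mathbb 1$ of weight $\lambda$. Every color occurring in it lies in a component containing a zero of $f(u)f(\bar u)$.*

*Proof.* Suppose that a divisor function $p$ kills the dot on $EU$. We claim that $p(u)p(\sigma u)p(\sigma^{-1}u)p(\bar u)$ kills the left dot on $E^2U$.

Let $\Theta=\Delta(S-K)$. Here $\Delta=x_1-x_2$ in type $\mathsf a$. In type $\imath$, $\Delta=y_1-y_2$ on equal colors and $\Delta=1$ on distinct colors. Then $\Delta K$ is a polynomial, and (4.7) holds for polynomial $\phi$. Modulo $\mathcal J$ it gives
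$$\Theta\,p(x_2)\equiv p(x_1)\Theta,\qquad\Theta^2\equiv\pm\Delta^2R.$$
Since $p(x_2)=0$, we get $p(x_1)\Delta^2R\in\mathcal J$. The function
$$\bigl(p(\sigma x_1)-p(x_2)\bigr)\bigl(p(\sigma^{-1}x_1)-p(x_2)\bigr)$$
is divisible by $\Delta^2R$. Hence $p(x_1)p(\sigma x_1)p(\sigma^{-1}x_1)\in\mathcal J$. Finally, $p(\bar x_1)$ kills $\mathcal J$ by (R1). This proves the claim.

By induction, every dot on $E^n\mathbb 1$ is killed by a divisor function with zeros in the stated components. The basis theorem then gives finite-dimensional morphism spaces.

In type $\mathsf a$, give $E_{i_1}\cdots E_{i_n}\mathbb 1$ the weight $\lambda-\sum_r\alpha_{i_r}$. Its bubble series has the correct reduction by (R5). Dots slide along arcs modulo diagrams with fewer crossings. So a nonzero morphism between two such objects requires a matching compatible with their colors, and then their weights agree. ∎

Now let $V\ne0$ be an object of weight $\lambda$ in a structure. Take $Z=Z_V$, with the evaluation homomorphism. If $f$ kills the dot on $EV$, there is an equivariant functor from $\mathcal F_f$ to this structure sending $\mathbb 1$ to $V$.

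**Lemma 5.2.** *For each $m,n$ and each divisor function $f_0$, there is a divisor function $f$ with*
$$\mathcal I_f(m,n)\subseteq L:=\textstyle\sum_pf_0(p)\cdot\mathcal F(m,n),$$
*where $p$ runs over the $m+n$ boundary variables.*

*Proof.* Let $P=\mathcal F(m,n+2)$, let $t=t_{n+2}$, and let $c:P\to\mathcal F(m,n)$ cap off the last two top points. Then $\mathcal I_f(m,n)=c(f(t)\cdot P)$. Indeed, the spaces on the right lie in $\mathcal I_f$. They form an ideal by the interchange law, and they contain the generators of $\mathcal I_f$ by the zigzag relation.

Choose a divisor function $f_1$ that kills the dot on $EV$ and is divisible by $f_0(u)$ and $f_0(\bar u)$. Regard $P$ as a module over its boundary dots, and let $P_0$ be its largest submodule contained in $c^{-1}(L)$. Let $P^{\le r}$ be the span of the diagrams with at most $r$ crossings. Consider a reduced diagram $B$ with $r$ crossings.

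If $B$ joins $t$ to a point $p\ne t_{n+1}$, slide $f_1$ along this arc. This gives $f_1(t)\cdot B\in f_0(p)\cdot P+P^{\le r-1}$. Moreover $f_0(p)\cdot P\subseteq P_0$, because $c$ commutes with the dot at $p$.

If $B$ joins $t$ to $t_{n+1}$, this arc is an uncrossed cup at the far right. Applying $c$ to any decoration of $f_1(t)\cdot B$ produces bubbles $\langle\phi f_1\rangle$ in the rightmost region. These vanish in $Z_V$, so $f_1(t)\cdot B\in P_0$.

Thus $f_1(t)\cdot P^{\le r}\subseteq P^{\le r-1}+P_0$. The filtration is finite, so a large power of $f_1$ will do. ∎

### 5.2. A vanishing criterion

A *universal morphism* $D$ assigns a morphism $D_V:E^mV\to E^nV$ to each object $V$ of each source structure, compatibly with equivariant functors. By Lemma 4.1, any expression in the primed generators is universal.

We say that $D$ *slides along* a pair $\{p,p'\}$ consisting of a bottom point and a top point if $f(p)\cdot D=f(p')\cdot D$ for all regular $f$.

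**Proposition 5.3.** *Let $D$ be universal, and suppose that it slides along every pair in a set $\Pi$. Then $D=0$ in each of the following cases.*

1. *Every $D_V$ is a $Z_V$-linear combination of dotted source diagrams with at most $r$ crossings, and every matching containing $\Pi$ has more than $r$ crossings.*
2. *$m=n=2$, $\ \Pi=\{\{b_1,t_1\}\}$, and every $D_V$ lies in $\mathcal J$.*

*Proof.* Fix $V$ and colors $\mathbf i,\mathbf j$ for the bottom and top. If the two points of some pair in $\Pi$ have different colors, this component of $D$ vanishes, as we see by taking for $f$ the indicator function of a disc. So assume that their colors agree.

Form $\mathcal F$ from $V$. Let $H$ be $\mathcal F(m,n)$ in type $\mathsf a$, and its $(\mathbf i,\mathbf j)$-component in type $\imath$. It is a finitely generated module over the Noetherian ring of boundary dots. Let $\mathfrak p$ be the ideal generated by these dots, shifted by their colors in type $\mathsf a$. By Lemma 5.1,
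$$\operatorname{Hom}_{\mathcal F_f}(E_{\mathbf i}\mathbb 1,E_{\mathbf j}\mathbb 1)=H/(\mathcal I_f+\mathfrak p^sH)\qquad(s\gg0).$$
By Lemma 5.2, each $\mathfrak p^sH$ contains $\mathcal I_f\cap H$ for some $f$. So the inverse limit of these spaces over $f$ is the $\mathfrak p$-adic completion $\widehat H$. The morphisms $D_{\mathbb 1}$ define an element $\widehat D\in\widehat H$, which maps to the chosen component of $D_V$. It is killed by $y_p-y_{p'}$ for each $\{p,p'\}\in\Pi$.

Completion is exact on finitely generated modules. By the basis theorem, the crossing filtration of $\widehat H$ has associated graded module
$$\bigoplus_\pi Z_V[[\,y_\gamma:\gamma\text{ an arc of }\pi\,]],$$
where $\pi$ runs over the matchings compatible with the colors. On the summand $\pi$, each $y_p$ acts as $\pm y_\gamma$ for the arc $\gamma$ ending at $p$. Therefore $y_p-y_{p'}$ acts injectively on this summand unless $\{p,p'\}$ is an arc of $\pi$.

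In case (1), $\widehat D$ lies in the closed submodule $\widehat H^{\le r}$. A nonzero leading term of $\widehat D$ would involve a matching that contains $\Pi$ and has at most $r$ crossings. There is none, so $\widehat D=0$.

In case (2), $\widehat D$ lies in the completed summand of the cup–cap matching, on which $y_{b_1}-y_{t_1}$ is injective. ∎

### 5.3. The pitchfork, quadratic and braid relations

**Lemma 5.4.** *The primed data satisfy (R4), and hence (2.4).*

*Proof.* Let $D=\cap'_1S'_2-\cap'_2S'_1$. Multiply either term by $f(b_2)-f(t_1)$. By the primed (R1) and (R2), the result in both cases is $\partial'f(b_2,t_1)\cdot(\cap'_1-\cap'_2)$. So $D$ slides along $\{b_2,t_1\}$. The only matching containing this pair has one crossing.

Modulo crossingless diagrams, the two terms of $D$ are the source diagram $\cap_1S_2=\cap_2S_1$ multiplied by
$$W(b_3)\,w(b_3,b_2)\,g(b_2,b_3)\qquad\text{and}\qquad W(b_3)\,g(\bar b_3,b_2).$$
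These functions are equal. Apply Proposition 5.3(1) with $r=0$. ∎

**Lemma 5.5.** *The primed data satisfy (R6) of the target type.*

*Proof.* Let $D$ be the difference of the two sides. By (4.8), $D\in\mathcal J$. By Proposition 5.3(2), it suffices to show that $D$ slides along $\{b_1,t_1\}$. We omit primes for this calculation.

In type $\imath$, $D$ preserves colors. On $E_iE_j$, relation (R2) reads
$$Sy_1-y_2S=\theta=y_1S-Sy_2,$$
where $\theta=\delta_{ij}-\delta_{i\bar j}\,e$ has target $E_jE_i$. By (R3) and (2.4), on the component $E_iE_j\to E_iE_j$ we have
$$S^2y_1-y_1S^2=S\theta-\theta S=\bigl(F(b_1)-F(t_1)\bigr)\cdot e.$$
The right side of (R6$^\imath$) has the same commutator with $y_1$.

In the Brauer case, the same calculation with $\theta=1-e$ gives $S^2x_1=x_1S^2$. In the Kauffman case, (3.1) gives $T^+T^-x_1=T^+x_2T^+=x_1T^-T^+=x_1T^+T^-$. ∎

**Lemma 5.6.** *The primed data satisfy (R7) of the target type.*

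*Proof.* Let $D$ be the difference of the two sides. Modulo source diagrams with at most two crossings,
$$D\equiv g(b_1,b_2)g(b_1,b_3)g(b_2,b_3)\cdot(S_1S_2S_1-S_2S_1S_2)\equiv0.$$
The only matching containing $\{b_1,t_3\}$ and $\{b_3,t_1\}$ has three crossings. By Proposition 5.3(1), it suffices to show that $D$ slides along both pairs. We omit primes and treat one pair. The other follows by reading the same argument upside down.

*Type $\imath$.* Put $B=S_1S_2S_1-S_2S_1S_2:E_iE_jE_k\to E_kE_jE_i$. By (R2), (R4) and (2.4),
$$\begin{aligned}By_1-y_3B&=S_1S_2\theta_1+S_1\theta_2S_1-S_2\theta_1S_2-\theta_2S_1S_2\\&=\delta_{ik}(S_1^2-S_2^2)+\delta_{i\bar j}\bigl(\cup_2\cap_1S_2^2-S_1^2\cup_2\cap_1\bigr).\end{aligned}\tag{5.1}$$
By (R6$^\imath$), the morphism $Dy_1-y_3D$ is therefore a combination of crossingless diagrams. Use (R1) and (R5) to rewrite it as a $\mathbb B$-linear combination of crossingless basis diagrams.

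This rewriting does not use (R7$^\imath$). It is valid, with the same coefficients in $\mathbb B$, both for the primed data and in $\mathfrak U^\imath$. In $\mathfrak U^\imath$ we have $D=0$, so the coefficients vanish by the basis theorem. Hence $Dy_1=y_3D$ for the primed data.

*Brauer case.* Calculation (5.1) holds with $x$ in place of $y$ and without the Kronecker deltas. Its right side is zero because $S^2=1$.

*Kauffman case.* Write $T^{\pm1}=T^\pm$, as Lemma 5.5 allows. Relations (R4) and (2.4) give
$$e_1T_2T_1=\cup_1\cap_2=T_2T_1e_2,\qquad T_1^{-1}e_2T_1=T_2e_1T_2^{-1}.$$
Combining these in turn with $T-T^{-1}=z(1-e)$ gives
$$D=T_1^{-1}T_2T_1-T_2T_1T_2^{-1}=T_1^{-1}T_2^{-1}T_1-T_2T_1^{-1}T_2^{-1}.$$
Multiply the last expression on the left by $x_1$ and apply (3.1). The result is $x_1D=Dx_3$. ∎

### 5.4. Proof of Theorem A(1)

By Lemmas 4.1, 4.3, 4.4 and 5.4–5.6, the primed data form a structure of the other type, with bubble series $\Omega'$.

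Apply the construction to this structure. Lemma 3.2 returns $\Omega$, and $g,W,W^*$ are replaced by their inverses. So $\cap$ and $\cup$ are recovered, and then so is $F$, and $\rho$ in the Kauffman case.

The two correction terms in the second use of (4.4) are $-\xi g^{-1}$ and $\eta(b_1,t_2)g(b_1,\bar b_1)^{-1}\cdot e$. They cancel the corresponding terms of $S'g^{-1}$, leaving $S$. ∎

## 6. The cyclotomic isomorphism

### 6.1. Cyclotomic parameters

Let $\mathbf u=(u_1,\dots,u_a)\in I^a$, and let $m_i$ be the multiplicity of $i$ in $\mathbf u$. The set $\{i:\varsigma_i=1\}$ is $\{q,-q\}$ in the Kauffman case and $\{\frac12\}$ in the Brauer case. Choose a subset $\nu$ of it with $a+|\nu|$ even, and put
$$\kappa=\sum_r\Lambda_{u_r}+\sum_{i\in\nu}\Lambda_i.$$
The equation $\Omega=\Omega^{\mathsf a}_\kappa$ is the $\mathbf u$-admissibility condition in generating function form [RX, GRS22, SW]. In the Kauffman case it includes $\rho=q^{-1}\prod_ru_r\prod_{i\in\nu}i$. The two choices of $\nu$ thus give the two admissible values of $\rho/\prod_ru_r$, namely $\pm1$ for odd $a$, and $q^{-1},-q$ for even $a$.

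Let $\mathcal C^{\mathsf a}$ and $\mathcal C^\imath$ be the categories $\mathcal F/\mathcal I_f$ of §5.1 with $Z=\Bbbk$, $\Omega=\Omega_\kappa$ and exponents $k_i=m_i$.

The category $\mathcal C^{\mathsf a}$ is the admissible cyclotomic Kauffman or Brauer category. Its algebras $\operatorname{End}(E^n)$ are the cyclotomic BMW or Brauer algebras, by the cyclotomic basis theorems of [GRS22] and [RS, Theorem C].

The category $\mathcal C^\imath$ is the quotient of the principal 2-representation at $\kappa$ by $y^{m_i}$ on $E_i\mathbb 1_\kappa$ and by the bubbles of positive degree in the rightmost region. It inherits the grading of [BWW]. Dots have degree $2$, and a crossing of $i$ and $j$ has degree $-a_{ij}$. A cup or cap with right leg $i$ in a region $\lambda$ has degree $1+\varsigma_i-\lambda_i$.

### 6.2. The isomorphism

The following is the precise form of Theorem B.

**Theorem 6.1.** *There are isomorphisms, compatible with composition,*
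$$\bigoplus_{\mathbf i\in I^m,\ \mathbf j\in I^n}\operatorname{Hom}_{\mathcal C^\imath}(E_{\mathbf i}\mathbb 1_\kappa,E_{\mathbf j}\mathbb 1_\kappa)\cong\operatorname{Hom}_{\mathcal C^{\mathsf a}}(E^m,E^n).$$
*They send the identity of $E_{\mathbf i}\mathbb 1_\kappa$ to the projection onto the corresponding generalized eigenspace.*

*Proof.* By Lemma 5.1, the additive idempotent completions of both categories are structures. Each is universal among structures of its type with an object $V$ of weight $\kappa$ such that $\Omega_V=\Omega_\kappa$ and $y^{m_i}=0$ on $E_iV$ for all $i$.

The constructions of Theorem A preserve these two conditions. They therefore give equivariant functors in both directions that fix $\mathbb 1$. The constructions are mutually inverse and commute with equivariant functors, so both composites are equivariant for the original generators. Hence both composites fix every diagram. ∎

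### 6.3. Dependence on the parameters

Let $J$ be the union of the components of the quiver that contain some $u_r$ or $\bar u_r$.

**Corollary 6.2.** *Up to graded isomorphism, the algebras in Theorem 6.1 depend only on $\Bbbk$, the quiver $J$ with its involution, the multiplicities $(m_i)_{i\in J}$, and $\nu\cap J$. This holds across the Kauffman and Brauer cases.*

*Proof.* Define $\mathcal C_J^\imath$ like $\mathcal C^\imath$, using only colors in $J$. By Lemma 5.1, all other colors vanish in $\mathcal C^\imath$. Their bubbles slide to scalars by (R5). So the functor $\mathcal C^\imath_J\to\mathcal C^\imath$ is full.

On a disc $i\notin J$, the function $\Omega^\imath_\kappa$ is a monomial of nonnegative degree if $i\ne\bar i$, and it is $-1/(2y)$ if $i=\bar i$. Thus $\mathcal C_J^\imath$ becomes a 2-representation of $\mathfrak U^\imath$ on setting $E_i=0$ and $\Omega=\Omega_\kappa^\imath$ on these discs. This gives a left inverse $\mathcal C^\imath\to\mathcal C_J^\imath$, so the two categories have the same locally unital algebra.

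By Lemma 2.1(2), the presentation of $\mathcal C_J^\imath$ involves $\kappa$ only through $\Omega_\kappa^\imath|_J$. The listed data determine its exponents, and its coefficients at fixed vertices. By Lemma 2.1(1), they determine each remaining pair $(\zeta_i(\kappa),\zeta_{\bar i}(\kappa))$ up to a factor $(c,c^{-1})$.

Such a factor is absorbed by a rescaling. Multiply caps with right leg $i$ by $c$, cups with right leg $\bar i$ by $c^{-1}$, and $(F_i,F_{\bar i})$ by $(c,c^{-1})$. This preserves (R1) and (R3)–(R5). In (R2), (R6$^\imath$) and $\Xi$, a cap with right leg $k$ always occurs either with a cup with right leg $\bar k$, or with a cup with right leg $k$ and a coefficient of $F_{\bar k}$. Both combinations are unchanged. ∎

*Proof of Corollary C.* The map $i\mapsto q^{2i}$ is an isomorphism of quivers with involution from $\frac12\mathbb Z$ onto $q^{\mathbb Z}$, and it sends $\frac12$ to $q$. For odd $a$, take $\nu=\{\frac12\}$ and $\nu=\{q\}$ on the two sides. For even $a$, take $\nu=\varnothing$ on both. Now apply Corollary 6.2. The last assertion is the case $a=1$, $v_1=(N-1)/2$. ∎
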